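# A short proof of the Gumbel law for the largest common neighbourhoods in G(n,p)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodionov and Zhukovskii found the limit law of the $m$-th largest number of common neighbours of $k$ vertices in $G(n,p)$. We give a short proof that uses only the de Moivre–Laplace tail estimate and the inequalities of Markov and Chebyshev. The proof also weakens their hypothesis $1-p\gg\sqrt{\ln\ln n/\ln n}$ to $1-p\gg1/\sqrt{\ln n}$, which we show is best possible for $k\ge2$.

## 1. Introduction

Fix integers $k,m\ge1$ and let $G=G(n,p)$, where $p=p(n)\in(0,1)$. For each of the $\binom nk$ sets of $k$ vertices, count its common neighbours. Let $\Delta^m_{k;n}$ be the $m$-th largest of these counts, with multiplicity. We write $f\gg g$ if $f/g\to\infty$, and "whp" for "with probability tending to 1". Put

$$
L=\ln n,\qquad q=p^k,\qquad s=\sqrt{nq(1-q)},
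$$

$$
a_{k;n}=nq+s\sqrt{2kL}\left(1-\frac{\ln k!}{2kL}-\frac{\ln(4\pi kL)}{4kL}\right),\qquad \sigma_{k;n}=\frac{s}{\sqrt{2kL}}.
$$

**Theorem 1.** *Suppose that*

- **(A)** $np^k(1-p^k)\gg\ln^3 n$, *and*
- **(B)** $k=1$ *or* $(1-p)\sqrt{\ln n}\to\infty$.

*Then, for every fixed $y\in\mathbb R$,*

$$
\mathsf P\left(\frac{\Delta^m_{k;n}-a_{k;n}}{\sigma_{k;n}}\le y\right)\longrightarrow e^{-e^{-y}}\sum_{i=0}^{m-1}\frac{e^{-yi}}{i!}.\tag{1}
$$

### Previous results

For $k=1$ the result is classical. See Bollobás [3] for constant $p$ and Ivchenko [6] for $p\to0$. Malinovsky [7] gave a Stein–Chen proof of Bollobás's theorem.

Rodionov and Zhukovskii [8, Theorem 1] proved (1) for all fixed $k$ and $m$, assuming

$$
p^k\gg\frac{\ln^3n}{n},\qquad 1-p\gg\sqrt{\frac{\ln\ln n}{\ln n}}.
$$

These assumptions imply (B). They also imply (A), because $q(1-q)\ge\frac12\min(q,1-p)$. So Theorem 1 contains their theorem in full.

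The difficulty for $k\ge2$ is that the number of $k$-sets exceeding the threshold can have unbounded variance. As observed in [8], the cause is the rare event that a proper subset has too many common neighbours. The proof in [8] discards the $k$-sets that have such a subset, and estimates two moments of the truncated count by summing local approximations and optimising the exponents. It then uses the FKG inequality and a new Janson-type inequality for $m=1$, and a further argument for $m\ge2$.

Isaev, Rodionov, Zhang and Zhukovskii [5, Theorem 5.8] simplified this argument for $m=1$ and extended it to slowly growing $k$, which we do not consider. They replace the Janson-type inequality by a general bound in terms of mixing and declustering coefficients. Overlapping sets must still be controlled separately, again through a second moment restricted to a likely event. Vakhrushev and Zhukovskii [9] build on [5, 8] to obtain joint laws for several values of $k$ when $p$ is constant.

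### What is new

We condition on one $k$-set $U$ exceeding the threshold. Given the number of common neighbours of $U$, the number of common neighbours of $V\subset U$ outside $U$ is exactly a shifted binomial variable, and Chebyshev's inequality locates it accurately enough. One union bound then shows that whp no other set meeting $U$ exceeds the threshold. A counting identity gives the Poisson limit, and hence (1) for all $m$ at once.

The count is never truncated, and only its first moment is computed. The proof uses no correlation inequality, no Poisson approximation theorem and no optimisation.

The argument also reaches the exact range of validity as $p\to1$. Section 3, which is not needed for Theorem 1, shows that (B) is necessary under (A). For fixed $k$ and this normalisation, that answers the question in [8, Section 3] about smaller values of $1-p$.

Some ingredients are known. Deleting $U$ at the cost of a bounded shift in the threshold appears in [3, 8]. The conclusion of Lemma 2 is a declustering condition of the kind used in [5]; the new part is its proof. The counting identity is the size-bias identity behind the Stein–Chen method [1, 2].

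## 2. Proof of Theorem 1

We use the classical de Moivre–Laplace tail estimate [4, Chapter 1]. Let $N,r,t$ depend on $n$, and put $\tau=\sqrt{Nr(1-r)}$ and $z=(t-Nr)/\tau$. If $z\to\infty$ and $z^3=o(\tau)$, then

$$
\mathsf P(\operatorname{Bin}(N,r)>t)\sim\psi(z):=\frac{e^{-z^2/2}}{z\sqrt{2\pi}}.\tag{2}
$$

The appendix recalls the proof. In every application below, $z=\Theta(\sqrt L)$ and $\tau=\Theta(s)$, so the hypotheses of (2) follow from (A).

### 2.1. First moments

Fix $y$ and let $n$ be large. Put $\lambda=e^{-y}$, and define $b$ and $x$ by

$$
b=a_{k;n}+y\sigma_{k;n}=nq+xs.
$$

With $u=\sqrt{2kL}$, the definitions give

$$
x=u+\frac{y-\ln(k!\,u\sqrt{2\pi})}{u}=u+o(1),\qquad\text{so}\qquad\psi(x)\sim\frac{k!\,\lambda}{n^k}.
$$

Changing the number of trials $n$ and the threshold $b$ by $O(1)$ changes the standardised threshold $x$ by $O(1/s)=o(1/x)$. This does not affect the asymptotics of $\psi$. Hence, by (2),

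$$
\mathsf P\big(\operatorname{Bin}(n+O(1),q)>b+O(1)\big)\sim\frac{k!\,\lambda}{n^k}.\tag{3}
$$

Call a $k$-set *heavy* if it has more than $b$ common neighbours, and let $W$ be the number of heavy sets. Then $\Delta^m_{k;n}\le b$ if and only if $W\le m-1$. So it suffices to show that $W$ converges in distribution to $\operatorname{Poisson}(\lambda)$.

Fix a $k$-set $U$. Let $X\sim\operatorname{Bin}(n-k,q)$ be its number of common neighbours, and let $H=\{X>b\}$ be the event that $U$ is heavy. By (2),

$$
\mathsf P(X>b+s\mid H)\sim\frac{\psi(x+1)}{\psi(x)}\to0.\tag{4}
$$

### 2.2. A heavy set meets no other heavy set

**Lemma 2.** *Conditionally on $H$, whp no heavy set other than $U$ meets $U$.*

*Proof.* There is nothing to prove for $k=1$. Otherwise, fix a nonempty proper subset $V$ of $U$. As there are fewer than $2^k$ choices of $V$, it suffices to rule out heavy sets whose intersection with $U$ is $V$. Put

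$$
\ell=|V|,\qquad j=k-\ell,\qquad\theta=\frac{1-p^j}{1-p^k}\in(0,1),\qquad h=\big((1-p)\sqrt L\big)^{1/2}.
$$

Then $h\le L^{1/4}$, and $h\to\infty$ by (B). Also

$$
\frac1\theta=1+\frac{p^j+\dots+p^{k-1}}{1+\dots+p^{j-1}}\le1+\frac{\ell p^j}{jp^{j-1}}=\frac{k-\ell(1-p)}{j},
$$

that is, $k\theta\ge j+\ell\theta(1-p)$. In particular $\theta\ge1/k$, and therefore

$$
k\theta L\ge jL+\frac{(1-p)L}{k}=jL+\frac{h^2\sqrt L}{k}.\tag{5}
$$

*Step 1: the common neighbourhood of $V$.* Let $Y$ be the number of common neighbours of $V$ outside $U$. The vertices outside $U$ choose their neighbours in $U$ independently. Given that such a vertex is not joined to all of $U$, it is joined to all of $V$ with probability $(p^\ell-q)/(1-q)=p^\ell\theta$. Thus, conditionally on $X$,

$$
Y-X\sim\operatorname{Bin}(n-k-X,\;p^\ell\theta).\tag{6}
$$

Suppose that $b<X\le b+s$, so that $X-nq>xs>0$. Using $p^j-q\theta=1-\theta$, we get

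$$
\mathsf E(p^jY\mid X)\le p^jX+(n-X)q\theta=X-\theta(X-nq)\le b+s-\theta xs,
$$

$$
\operatorname{Var}(p^jY\mid X)\le p^{2j}(n-X)p^\ell\theta\le(n-nq)q=s^2.
$$

Let $M=\lfloor p^{-j}(b-\theta xs+hs)\rfloor$. By Chebyshev's inequality and (4),

$$
\mathsf P(Y>M\mid H)\le(h-1)^{-2}+o(1)\to0.\tag{7}
$$

*Step 2: a union bound.* Reveal all edges and non-edges that meet $U$. They determine $X$ and $Y$. Fix any outcome in which $H$ holds and $Y\le M$.

Let $J$ be a $j$-set disjoint from $U$. At most $k$ common neighbours of $V\cup J$ lie in $U$. Outside $U$ there are at most $M$ candidates, namely the common neighbours of $V$ outside $U\cup J$. Each candidate is joined to all of $J$ independently with probability $p^j$, since these pairs have not been revealed. So $V\cup J$ is heavy with conditional probability at most

$$
\mathsf P\big(\operatorname{Bin}(M,p^j)>b-k\big).\tag{8}
$$

This binomial variable has mean

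$$
Mp^j=b-\theta xs+hs+O(1)=nq+O(s\sqrt L)=nq\,(1+o(1/L)),
$$

where we used $s\sqrt L/(nq)\le\sqrt L/s=o(1/L)$. Its variance is therefore $\tau^2=Mp^j(1-p^j)=\theta s^2(1+o(1/L))$. The standardised threshold in (8) is

$$
z=\frac{b-k-Mp^j}{\tau}=\frac{\theta x-h}{\sqrt\theta}+o(1)=\sqrt{2k\theta L}+O(h).
$$

By (5), and since $h\to\infty$, for large $n$ we have

$$
\frac{z^2}{2}\ge k\theta L-O(h\sqrt L)\ge jL+\frac{h^2\sqrt L}{k}-O(h\sqrt L)\ge jL.
$$

By (2), the probability (8) is $O(n^{-j}/z)=o(n^{-j})$. A union bound over the at most $n^j$ sets $J$, together with (7), proves the lemma. ∎

### 2.3. The Poisson limit

In the graph $G-U$, let $W_-$ count the $k$-sets with more than $b$ common neighbours, and let $W_+$ count those with more than $b-k$. The pair $(W_-,W_+)$ is independent of $H$.

By (3), each of $\mathsf EW$, $\mathsf EW_-$ and $\mathsf EW_+$ tends to $\lambda$. The differences $W-W_-$ and $W_+-W_-$ are nonnegative integers, so Markov's inequality gives

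$$
W=W_-=W_+\quad\text{whp}.\tag{9}
$$

Now condition on $H$. Deleting $U$ removes at most $k$ common neighbours from any set disjoint from $U$. So Lemma 2 gives $1+W_-\le W\le1+W_+$ whp. By independence, $W_-=W_+$ still holds whp. Hence, for each fixed $i\ge1$,

$$
\mathsf P(W=i\mid H)=\mathsf P(W_-=i-1)+o(1)=\mathsf P(W=i-1)+o(1),
$$

where the last step uses (9). By symmetry among the $k$-sets,

$$
i\,\mathsf P(W=i)=\sum_{|T|=k}\mathsf P(T\text{ is heavy},\,W=i)=\mathsf EW\cdot\mathsf P(W=i\mid H)=\lambda\,\mathsf P(W=i-1)+o(1).
$$

By induction, $\mathsf P(W=i)=\mathsf P(W=0)\,\lambda^i/i!+o(1)$ for every fixed $i$. Sum this over $0\le i\le R$ and use $\mathsf P(W>R)\le\mathsf EW/R$. Letting $n\to\infty$ and then $R\to\infty$ gives $\mathsf P(W=0)\to e^{-\lambda}$. Therefore $\mathsf P(W=i)\to e^{-\lambda}\lambda^i/i!$ for every $i$, and Theorem 1 follows. ∎

## 3. Condition (B) is necessary

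Let $\Phi$ be the standard normal distribution function.

**Proposition 3.** *Let $k\ge2$ and assume (A). Suppose that $(1-p)\sqrt{\ln n}\le C$ along a subsequence, for a constant $C$. Then along that subsequence, for every fixed $y$,*

$$
\limsup\mathsf P\big(\Delta^1_{k;n}>a_{k;n}+y\sigma_{k;n}\big)\le\Phi(2kC)\,e^{-y}.
$$

*Consequently (1) fails for $m=1$ and all sufficiently large $y$.*

*Proof.* We work along the subsequence, where $p\to1$. Statements (3), (4) and (6) did not use (B), so they remain valid.

Put $v=\sqrt{np(1-p)}\sim s/\sqrt k$ and $d=np+v\sqrt{2L}$. By (2), the probability that some degree exceeds $d$ is at most $(1+o(1))\,n\psi(\sqrt{2L})=o(1)$. Let $V$ consist of one vertex of $U$ and define $Y$ as before, so that this vertex has degree at least $Y$. A union bound over the heavy sets whose vertices all have degree at most $d$ gives

$$
\mathsf P(W\ge1)\le\mathsf EW\cdot\mathsf P(Y\le d\mid H)+o(1).\tag{10}
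$$

By (4), we may condition on a value of $X$ in $(b,b+s]$. The estimates below are uniform over such values. By (6), $Y-X\sim\operatorname{Bin}(n-k-X,r)$, where $1-r=(1-p)/(1-q)\to1/k$. Since $n-k-X\sim n(1-q)$,

$$
\operatorname{Var}(Y\mid X)\sim n(1-p)r\sim(1-1/k)v^2\ge v^2/2.
$$

Next, $1-q\le k(1-p)$ gives

$$
(1-r)s=v\sqrt{\frac{p^{k-1}(1-p)}{1-q}}\ge\frac{vp^k}{\sqrt k}\ge\frac{v}{\sqrt k}\left(1-\frac{kC}{\sqrt L}\right).
$$

As $X-nq>xs$ and $x=\sqrt{2kL}+o(1)$, it follows that

$$
\mathsf E(Y\mid X)=np+(1-r)(X-nq)-kr\ge d-\big(\sqrt2\,kC+o(1)\big)v.
$$

So $d$ exceeds the conditional mean of $Y$ by at most $2kC+o(1)$ standard deviations. The central limit theorem for the binomial distribution gives $\mathsf P(Y\le d\mid H)\le\Phi(2kC)+o(1)$, and (10) yields the stated bound.

Finally, $\Phi(2kC)<1$ does not depend on $y$, while $1-e^{-e^{-y}}\sim e^{-y}$ as $y\to\infty$. So (1) fails for large $y$. ∎

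## Appendix: proof of the tail estimate (2)

Let $f(i)=\mathsf P(\operatorname{Bin}(N,r)=i)$ and $i_0=\lfloor t\rfloor+1$. Put $\delta=i_0-Nr=z\tau+O(1)$, which is $o(\tau^2)$. Both $Nr$ and $N(1-r)$ are at least $\tau^2$. Stirling's formula and the expansion $(1+w)\ln(1+w)=w+w^2/2+O(|w|^3)$ give

$$
\tau\sqrt{2\pi}\,f(i_0)\sim\left(1+\frac{\delta}{Nr}\right)^{-i_0}\left(1-\frac{\delta}{N(1-r)}\right)^{-(N-i_0)}=\exp\left(-\frac{\delta^2}{2\tau^2}+O\left(\frac{\delta^3}{\tau^4}\right)\right)\sim e^{-z^2/2}.
$$

The ratio

$$
\frac{f(i+1)}{f(i)}=\frac{(N-i)r}{(i+1)(1-r)}=1-\frac{i+1-r-Nr}{(i+1)(1-r)}
$$

decreases in $i$. It equals $1-(1+o(1))z/\tau$ uniformly for $i_0\le i\le i_0+\tau$. Bound the whole tail above by a geometric series, and bound its first $\lfloor\tau\rfloor$ terms below by another. Since $z\to\infty$, both bounds are $(1+o(1))f(i_0)\tau/z\sim\psi(z)$. ∎
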